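\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Arbitrary colorings of hyperbolic space]{Symmetric sets and simplices of prescribed volume in arbitrary colorings of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study configurations that appear in one color whenever the hyperbolic space $\mathbb{H}^n$ is colored in finitely many colors, with no regularity assumed of the coloring. We show that some color-class of $\mathbb{H}^2$ always contains an unbounded centrally symmetric set. This answers a question of Banakh, Dudko, and Repov\v{s}, who proved it for Borel colorings and for two colors. The center can even be taken from a finite set that depends only on the number of colors. In contrast, the corresponding statement fails for rotations of every order $k\geq4$. We also prove the hyperbolic counterpart of Graham's theorem on monochromatic simplices: for every $n\geq2$, a single color-class of $\mathbb{H}^n$ contains the vertices of $n$-dimensional simplices of all volumes that a compact hyperbolic simplex can have.
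\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\emph{Geometric Ramsey theory} asks which point configurations must occur in a single color when a space is colored in finitely many colors. For Euclidean spaces the subject goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS}. Much less is known in \emph{hyperbolic geometry}, where most of the work concerns pairs of points at a given distance; see \cite{Klo,PP,Hyp}. One difficulty is that the hyperbolic plane has no homotheties and no two-dimensional group of commuting translations, so the usual applications of van der Waerden's theorem are not directly available. In this paper we consider two flexible kinds of configurations: unbounded symmetric sets and simplices of a prescribed volume.

We work in the upper half-space model
\[ \HH^n=\{(x,y) : x\in\R^{n-1},\ y>0\} \]
with the metric $y^{-2}(|\mathrm{d}x|^2+\mathrm{d}y^2)$. An \emph{$r$-coloring} is any map $\chi\colon\HH^n\to\{1,\ldots,r\}$, and its \emph{color-classes} are the sets $C_j=\chi^{-1}(j)$. Subsets of a color-class are \emph{monochromatic}. Color-classes are never assumed to be measurable unless we say so.

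\subsection{Centrally symmetric sets}
A subset of the Euclidean or the hyperbolic plane is \emph{symmetric about a point} $c$ if it is invariant under the half-turn with center $c$. Every $2$-coloring of $\R^2$ has an unbounded monochromatic set that is symmetric about some point, but the $3$-coloring by three congruent sectors does not; see \cite{BP} and the introduction of \cite{BDR}. Banakh, Dudko, and Repov\v{s} \cite[Theorem 1]{BDR} discovered that the hyperbolic plane behaves differently.

\begin{quote}
\emph{If $\HH^2$ is partitioned into finitely many Borel sets, then one of them contains an unbounded centrally symmetric subset.}
\end{quote}

They removed the Borel assumption for partitions into two sets and left the general case open.

\begin{problem}[Banakh, Dudko, and Repov\v{s} \cite{BDR}]\label{prob:sym}
Does every finite coloring of $\HH^2$ have an unbounded monochromatic centrally symmetric set?
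\end{problem}

The answer is positive, and in a stronger form.

\begin{theorem}\label{thm:sym}
For every positive integer $r$ there exist a finite set $S\subset\HH^2$ and a positive integer $N$ such that the following hold for every $r$-coloring of $\HH^2$.
\begin{itemize}
\item[(a)] Some color-class contains an unbounded set that is symmetric about a point of $S$.
\item[(b)] The plane $\HH^2$ can be covered by $N$ sets, each congruent to a monochromatic set that is symmetric about a point of $S$.
\end{itemize}
\end{theorem}

Part (b) implies part (a), and it shows that the set in (a) can be chosen to have infinite outer area. Part (a) also passes to every $\HH^n$, $n\geq2$, by restricting the coloring to a totally geodesic plane.

The set $S$ has to depend on $r$. Indeed, join two distinct points if they are exchanged by a half-turn about a point of $S$. This graph has degrees at most $|S|$, so it has a proper coloring in $|S|+1$ colors. Therefore $|S|\geq r$.

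\subsection{Rotations of higher order}
It is natural to try to replace half-turns with rotations of order $k$. An unbounded set invariant under such a rotation contains the vertices of arbitrarily large regular $k$-gons, and these can be avoided when $k\geq4$.

\begin{theorem}\label{thm:polygons}
For every integer $k\geq4$ there exists a finite Borel coloring of $\HH^2$ in which no regular $k$-gon of circumradius at least $1$ has monochromatic vertices. In particular, every monochromatic set invariant under a rotation of order $k$ is bounded.
\end{theorem}

This leaves one order, which we are not able to settle.

\begin{problem}\label{prob:three}
Does every finite coloring of $\HH^2$ have an unbounded monochromatic set that is invariant under a rotation of order $3$?
\end{problem}

\subsection{Triangles and simplices}
Answering a question of Gurevich, Graham \cite{Gra} proved the following theorem for every $n\geq2$.

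\begin{quote}
\emph{In every finite coloring of $\R^n$, one color-class contains the vertices of $n$-dimensional simplices of all positive volumes.}
\end{quote}

His proof uses that the volume of a right-angled simplex is proportional to the product of the lengths of its legs, so stretching one leg can be compensated by shrinking another. Hyperbolic volume has no such product structure, and already for tetrahedra it is expressed through dilogarithms.

By a \emph{simplex} in $\HH^n$ we mean the convex hull of $n+1$ points that do not lie in a hyperplane. Let $v_n$ be the supremum of the volumes of all simplices. It is not attained, since every simplex can be enlarged. By a theorem of Haagerup and Munkholm \cite{HM}, it equals the volume of the regular ideal simplex; thus $v_2=\pi$ and $v_3=1.0149\ldots$.

\begin{theorem}\label{thm:volume}
Let $n\geq2$. For every finite coloring of $\HH^n$ there exists a color-class that contains, for every $V\in(0,v_n)$, all $n+1$ vertices of a simplex of volume $V$.
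\end{theorem}

The range of volumes is clearly the largest possible. We are not aware of earlier work on this hyperbolic version of Gurevich's question.

For $n=2$ our proof uses only classical tools. For $n\geq3$ it also uses a rigidity theorem for characters of the algebraic plane from a recent preprint of OpenAI \cite{OAI}, which we state in Section \ref{sec:rotation}. That theorem has already been applied to Euclidean coloring problems by Koshelev, Kupavskii, and Voronov \cite{KKV} and by Hoff, Hu, and Liu \cite{HHL}. It concerns only points with algebraic coordinates, which cannot produce all volumes, so we have to extend it to the whole plane.

\subsection{Organization and ideas of the proofs}
We begin with the two elementary proofs. In Section \ref{sec:polygons} we observe that the two lowest vertices of a large regular polygon may have equal heights, but that the lowest vertex and one of its neighbors always have heights whose ratio lies in a fixed compact subset of $(0,1)$. A periodic coloring of $\log y$, in the spirit of the spherical colorings from \cite{EGMRSS}, then proves Theorem \ref{thm:polygons}. In Section \ref{sec:sym} we deduce Theorem \ref{thm:sym} from a statement about fixed areas: the graph of pairs of points that span an axes-parallel rectangle of a given signed area embeds in the Cayley graph of the isometry group generated by half-turns.

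Section \ref{sec:prelim} replaces a coloring with a random coloring that is invariant under a solvable group of isometries. Triangles are treated in Section \ref{sec:triangles}. For suitable pairs of points, the third vertex can slide along a whole orbit of dilations without changing the area, and most such orbits meet every color of positive density.

We do not know of such orbits in higher dimensions. There we split a simplex into a vertical edge and the remaining $n-1$ vertices. The event that the edge has a given color is invariant under rotations, and in Section \ref{sec:rotation} we decompose its indicator into a part that varies continuously under translations and a part whose translates are orthogonal. In Section \ref{sec:simplices} we make the contribution of the first part positive by choosing the height of the remaining vertices, and then move the edge to obtain exactly the desired volume.

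\section{Regular polygons: proof of Theorem \ref{thm:polygons}}
\label{sec:polygons}

\begin{proof}[Proof of Theorem \ref{thm:polygons}]
Put $\beta:=\frac12\sin^2(\pi/k)$ and $M:=\lceil 3/\beta\rceil+2$. Color the point $(x,y)$ by the residue of $\lfloor(\log y)/\beta\rfloor$ modulo $M$.

Take a regular $k$-gon with center $(x_0,y_0)$ and circumradius $R\geq1$. Consider the point at distance $R$ from the center, in the direction that makes the angle $2t$ with the downward vertical. Its height $y$ satisfies
\[ \frac{y_0}{y}=\cosh R+\sinh R\cos 2t=2\sinh R\,(\varepsilon+\cos^2t),\qquad \varepsilon:=\frac{1}{e^{2R}-1}\in(0,1). \]
The vertices correspond to $t\in t_0+(\pi/k)\Z$. Reflections in vertical lines preserve the coloring, so we can assume that $0\leq t_0\leq\pi/(2k)$. The heights $y$ and $y'$ of the vertices with parameters $t_0$ and $t_0+\pi/k$ satisfy
\[ \frac{y}{y'}=\frac{\varepsilon+\cos^2(t_0+\pi/k)}{\varepsilon+\cos^2t_0}=1-\frac{\sin(\pi/k)\sin(2t_0+\pi/k)}{\varepsilon+\cos^2t_0}. \]
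Since $k\geq4$, we have $t_0+\pi/k\leq3\pi/8$ and $\pi/k\leq2t_0+\pi/k\leq\pi/2$. Consequently,
\[ e^{-3}<\frac12\cos^2\frac{3\pi}{8}\leq\frac{y}{y'}\leq1-\beta\leq e^{-\beta}. \]
The integer $\lfloor(\log y')/\beta\rfloor-\lfloor(\log y)/\beta\rfloor$ therefore lies between $1$ and $M-1$, so the two vertices have different colors.
\end{proof}

\section{Centrally symmetric sets: proof of Theorem \ref{thm:sym}}
\label{sec:sym}
We use the following consequence of Graham's theorem on right triangles \cite{Gra}, observed by Davies \cite[Theorem 3]{Dav}.

\begin{quote}
\emph{Every finite coloring of $\mathbb{Q}^2$ has two points $(x,y)$ and $(x',y')$ of the same color such that $(x-x')^2-(y-y')^2=1$.}
\end{quote}

Change the variables to $s=x+y$ and $t=-2(x-y)$. Then this says that the graph on $\mathbb{Q}^2$ in which $(s,t)$ and $(s',t')$ are adjacent when
\begin{equation}\label{eq:hyperbola}
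(s-s')(t-t')=-2
\end{equation}
has infinite chromatic number. The idea of placing a graph of this type inside a matrix group comes from the work of Bardestani and Mallahi-Karai \cite{BMK}.

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By the de Bruijn--Erd\H{o}s compactness theorem \cite{dBE}, the above graph has a finite subgraph $\Gamma$ with no proper $r$-coloring. To each vertex $a=(s,t)$ we assign the matrix
\[ M_a:=\begin{pmatrix}1&s\\ t&1+st\end{pmatrix}\in\mathrm{SL}_2(\R), \]
which acts isometrically on $\HH^2$ as a M\"obius transformation. If $a=(s,t)$ and $b=(s',t')$ are adjacent, then \eqref{eq:hyperbola} gives
\[ \operatorname{tr}(M_aM_b^{-1})=2+(s-s')(t-t')=0. \]
A matrix in $\mathrm{SL}_2(\R)$ with trace $0$ is elliptic and its square is $-I$, so it acts as a half-turn. Thus every edge $e=\{a,b\}$ of $\Gamma$ determines a half-turn $\sigma_e$ that exchanges $M_aw$ and $M_bw$ for all $w\in\HH^2$ simultaneously. Let $S$ be the set of centers of these half-turns, and let $N$ be $r$ times the number of edges of $\Gamma$.

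Now take any $r$-coloring $\chi$ of $\HH^2$. For every $w\in\HH^2$ the map $a\mapsto\chi(M_aw)$ is an $r$-coloring of $\Gamma$, so it is constant on some edge. In other words, the $N$ sets
\[ X_{e,j}:=\{w\in\HH^2 : \chi(M_aw)=\chi(M_bw)=j\},\qquad e=\{a,b\},\quad 1\leq j\leq r, \]
cover $\HH^2$. The set
\[ Y_{e,j}:=M_aX_{e,j}\cup M_bX_{e,j} \]
is contained in $C_j$ and is invariant under $\sigma_e$. Its congruent copy $M_a^{-1}Y_{e,j}$ contains $X_{e,j}$, which proves (b). Finitely many bounded sets cannot cover $\HH^2$, so (a) follows.
\end{proof}

\section{Notation and preliminaries from ergodic theory}
\label{sec:prelim}
Fix $n\geq2$ and an $r$-coloring $\chi$ of $\HH^n$. Let $G$ be the group of isometries
\[ (x,y)\mapsto(\lambda Ux+b,\lambda y),\qquad \lambda>0,\quad b\in\R^{n-1}, \]
where $U$ is a rotation in the first two coordinates if $n\geq3$, and the identity if $n=2$. The translations $\tau_b(x,y):=(x+b,y)$ form a normal subgroup $T$. The group $G$ acts transitively on $\HH^n$. It is solvable, and hence amenable as a discrete group.

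We use a standard form of Furstenberg's correspondence principle \cite{Fur}; compare \cite{OAI,Hyp}. Let $\Omega$ be the closure of $\{\chi\circ g : g\in G\}$ in the compact space $\{1,\ldots,r\}^{\HH^n}$, with the action $g\omega:=\omega\circ g^{-1}$. By amenability and the Krein--Milman theorem, the set of $G$-invariant Radon probability measures on $\Omega$ has an extreme point $\mu$. The group acts unitarily on $\mathrm{L}^2(\mu)$ by $(gf)(\omega):=f(g^{-1}\omega)$, and extremality implies that only constants are $G$-invariant. Inner products and norms of functions on $\Omega$ are taken in $\mathrm{L}^2(\mu)$.

For a color $j$ and a point $p\in\HH^n$ denote
\[ A_j(p):=\{\omega\in\Omega : \omega(p)=j\}. \]
Then $g\one_{A_j(p)}=\one_{A_j(gp)}$, so the number $\delta_j:=\mu(A_j(p))$ does not depend on $p$, and $\delta_1+\cdots+\delta_r=1$. By the definition of $\Omega$,
\begin{equation}\label{eq:correspondence}
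\bigcap_{p\in F}A_j(p)\neq\emptyset\quad\Longrightarrow\quad C_j\text{ contains a congruent copy of }F
\end{equation}
for every finite set $F\subset\HH^n$.

For a subgroup $H$ of $G$, let $P_H$ be the orthogonal projection onto the space of $H$-invariant functions. Since $T$ is normal, $P_T$ commutes with the action of $G$. The \emph{mean ergodic theorem} of Alaoglu and Birkhoff \cite{AB} says that
\begin{equation}\label{eq:mean}
P_Hf\text{ lies in the closed convex hull of }\{gf : g\in H\}.
\end{equation}
In particular, $0\leq f\leq1$ implies $0\leq P_Hf\leq1$. For such $f$ we also have
\begin{equation}\label{eq:positive}
P_Hf>0\quad\text{a.e. on }\{f>0\}.
\end{equation}
Indeed, the indicator of $Y=\{P_Hf=0\}$ is $H$-invariant, so $\langle f,\one_Y\rangle=\langle P_Hf,\one_Y\rangle=0$.

A sum of nonnegative numbers over an uncountable set means the supremum of its finite partial sums.

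\section{Triangles: proof of Theorem \ref{thm:volume} in the plane}
\label{sec:triangles}
In this section $n=2$. For $t\in\R$ let $D_t\subset G$ be the group of Euclidean dilations centered at the boundary point $(t,0)$. Its orbits are the rays
\[ L(t,\kappa):=\{(t+\kappa y,y) : y>0\},\qquad\kappa\in\R. \]
For two points $p=(x,y)$ and $p'=(x',y')$ denote
\[ s(p,p'):=\frac{x'-x}{y+y'}. \]
The first lemma is a form of the hyperbolic Lexell theorem; see \cite{PS}.

\begin{lemma}\label{lm:lexell}
Let $\kappa\neq0$, let $p,q$ be distinct points of $L(t,\kappa)$, and let $w\in L(t,-\kappa)$. Then $p,q,w$ are the vertices of a triangle of area $2\arctan|s(p,q)|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:lexell}]
The hyperbolic area form is the differential of $\mathrm{d}x/y$. The integral of $\mathrm{d}x/y$ along the geodesic from $p$ to $p'$ equals $2\arctan s(p,p')$. This is trivial for vertical geodesics. On a semicircle $(x_0+R\cos\theta,R\sin\theta)$ the integral is $\theta-\theta'$, while $s(p,p')=\tan((\theta-\theta')/2)$. By Stokes' theorem, the signed area spanned by $p,q,w$ is
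\[ 2\arctan s(p,q)+2\arctan s(q,w)+2\arctan s(w,p). \]
It remains to note that $s(q,w)=-\kappa$, $s(w,p)=\kappa$, and $s(p,q)\neq0$.
\end{proof}

Define the \emph{density of the color $j$ along a ray} as the function
\[ \rho_j(t,\kappa):=P_{D_t}\one_{A_j(p)},\qquad p\in L(t,\kappa). \]
It does not depend on the choice of $p$ on the ray, and $\tau_b\rho_j(t,\kappa)=\rho_j(t+b,\kappa)$. For most slopes it is nearly constant.

\begin{lemma}\label{lm:bessel}
For every color $j$ we have
\[ \sum_{\kappa\in\R}\|\rho_j(0,\kappa)-\delta_j\|^2\leq1. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:bessel}]
Let $\mathcal{H}_t$ be the space of $D_t$-invariant functions with mean zero. We claim that these spaces are mutually orthogonal. (A similar interplay of translations and dilations was used by Bergelson and Moreira \cite{BM}.) For $b>0$ we have $\mathcal{H}_{t+b}=\tau_b\mathcal{H}_t$, so we need to show that $\langle f,\tau_bf'\rangle=0$ for $f,f'\in\mathcal{H}_t$.

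Conjugation by elements of $D_t$ takes $\tau_b$ to $\tau_{\lambda b}$ for any $\lambda>0$. Hence $\langle f,\tau_bf'\rangle$ has the same value for all $b>0$. By \eqref{eq:mean}, $P_Tf'$ can be approximated by finite convex combinations of translates of $f'$. Translating such a combination far to the right does not change its distance from $P_Tf'$, so we can use only translations with $b>0$. The common value is therefore $\langle f,P_Tf'\rangle$. The function $P_Tf'$ is invariant under both $T$ and $D_t$, which generate $G$. Thus it is constant, and it vanishes because its mean is zero.

The point $o=(0,1)$ lies on $L(-\kappa,\kappa)$, so the projection of $\one_{A_j(o)}$ onto $\mathcal{H}_{-\kappa}$ is $\rho_j(-\kappa,\kappa)-\delta_j$. This is a translate of $\rho_j(0,\kappa)-\delta_j$, and Bessel's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lm:disjoint}
Let $c>0$. Suppose that $\delta_j>0$ and that $C_j$ does not contain the vertices of a triangle of area $2\arctan c$. Then for every $t\in\R$ we have
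\[ \rho_j(t,c)\,\rho_j(t,-c)=0\quad\text{a.e.} \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:disjoint}]
By translating we can assume that $t=0$. For $\lambda>0$ put
\[ p:=(-c,1),\qquad q_\lambda:=(c\lambda,\lambda),\qquad B_\lambda:=A_j(p)\cap A_j(q_\lambda), \]
so that $s(p,q_\lambda)=c$. If $\lambda\neq1$, then $p$ and $q_\lambda$ lie on the ray $L(t_\lambda,\kappa_\lambda)$, where
\[ \kappa_\lambda:=c\,\frac{\lambda+1}{\lambda-1},\qquad t_\lambda:=-c-\kappa_\lambda. \]
By Lemma \ref{lm:lexell} and \eqref{eq:correspondence}, the set $B_\lambda$ is disjoint from $A_j(w)$ for every $w\in L(t_\lambda,-\kappa_\lambda)$. It follows from \eqref{eq:mean} that $\one_{B_\lambda}$ is orthogonal to $\rho_j(t_\lambda,-\kappa_\lambda)$. Consequently,
\[ \delta_j\,\mu(B_\lambda)=\big\langle\one_{B_\lambda},\delta_j-\rho_j(t_\lambda,-\kappa_\lambda)\big\rangle\leq\mu(B_\lambda)^{1/2}\,\|\rho_j(0,-\kappa_\lambda)-\delta_j\|. \]
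The map $\lambda\mapsto\kappa_\lambda$ is injective, so Lemma \ref{lm:bessel} gives $\sum_{\lambda>0}\mu(B_\lambda)\leq1+\delta_j^{-2}$. In other words,
\[ \sum_{g\in D_0}\langle\one_{A_j(p)},gf\rangle\leq1+\delta_j^{-2} \]
holds for $f=\one_{A_j(q)}$ whenever $q\in L(0,c)$. This inequality is preserved by convex combinations and limits, so it also holds for $f=\rho_j(0,c)$. For this $f$ all terms of the infinite sum are equal, and hence they vanish. Thus
\[ \langle\rho_j(0,-c),\rho_j(0,c)\rangle=\langle\one_{A_j(p)},\rho_j(0,c)\rangle=0, \]
and both functions on the left are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume} for $n=2$]
Let $J:=\{j : \delta_j>0\}$. If the theorem fails, then for each $j\in J$ there exists $c_j>0$ such that $C_j$ misses the area $2\arctan c_j$.

The finite form of Gallai's theorem \cite[Chapter 2]{GRS} provides a finite set $F\subset\R\times(0,\infty)=\HH^2$ with the following property. For every coloring of $\R$ in $2^{|J|}$ colors there exists $(x,y)\in F$ such that all numbers $x\pm c_jy$, $j\in J$, have the same color.

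Fix representatives of the functions $\rho_j(t,\kappa)$. Every $\omega\in\Omega$ then colors $\R$ by subsets of $J$:
\[ \phi_\omega(t):=\{j\in J : \rho_j(t,c_j)(\omega)>0\}. \]
Take $p=(x,y)\in F$. For almost every $\omega$ the color $j=\omega(p)$ belongs to $J$. The point $p$ lies on both $L(x-c_jy,c_j)$ and $L(x+c_jy,-c_j)$, so \eqref{eq:positive} gives, almost surely,
\[ \rho_j(x-c_jy,c_j)(\omega)>0\quad\text{and}\quad\rho_j(x+c_jy,-c_j)(\omega)>0. \]
The first inequality says that $j\in\phi_\omega(x-c_jy)$. The second one and Lemma \ref{lm:disjoint} show that almost surely $j\notin\phi_\omega(x+c_jy)$. As $F$ is finite, a single $\omega$ has these properties for all $p\in F$, which contradicts the choice of $F$.
\end{proof}

\section{Rotation-invariant vectors}
\label{sec:rotation}
Identify the Euclidean plane with $\CC$, and regard its group of orientation-preserving isometries as a discrete group. We keep writing $\tau_z$ for the translation by $z$.

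\begin{proposition}\label{prop:split}
Let $h$ be a vector in a unitary representation of this group, and suppose that $h$ is fixed by all rotations about the origin. Then $h=h'+h''$, where $\|h'\|\leq\|h\|$, the map $z\mapsto\tau_zh'$ is norm-continuous on $\CC$, and the vectors $\tau_zh''$, $z\in\CC$, are pairwise orthogonal.
\end{proposition}

When $z\mapsto\langle\tau_zh,h\rangle$ is measurable, this amounts to Crum's theorem \cite{Cru} on radial positive definite functions. We cannot assume measurability, so we start from the following result \cite[Theorem 2.3]{OAI}. Here $\Qb\subset\CC$ is the field of algebraic numbers.

\begin{quote}
\emph{Let $\nu$ be a Borel probability measure on the compact dual of the discrete group $(\Qb,+)$. Suppose that $\nu$ is invariant under the maps $\xi\mapsto\xi(u\,\cdot)$ for all $u\in\Qb$ with $|u|=1$, and that it gives no mass to the Borel set of characters that are continuous in the Euclidean topology. Then $\nu$ is the Haar measure.}
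\end{quote}

It yields a decomposition on each scaled copy $z\Qb$ of the algebraic plane; compare \cite[Lemma 13]{HHL}. We need to show that this decomposition does not depend on $z$, and we prepare for that with two lemmas.

A \emph{face} of the cube $\{0,1\}^m$ is a subset obtained by fixing some of the coordinates. Call a set $X\subseteq\{0,1\}^m$ \emph{saturated} if it contains every face $F$ such that $X\cap F$ and $F$ have the same affine hull.

\begin{lemma}\label{lm:cube}
For every $\theta\in(0,1)$ there exists a number $K$ such that, for every $m$ and every saturated set $X\subseteq\{0,1\}^m$, at most $(\theta m+K)2^m$ edges of the cube have exactly one endpoint in $X$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:cube}]
By Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Erd}, a real linear equation with $k\geq1$ nonzero coefficients holds on at most the proportion
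\[ 2^{-k}\binom{k}{\lfloor k/2\rfloor}\leq\min\{1/2,k^{-1/2}\} \]
of the points of a cube.

We subdivide the cube in rounds, starting with the whole cube as the only active face. In each round we treat every active face $F$ as follows. If $F\subseteq X$, we declare it full and stop. If $|X\cap F|\leq\theta|F|/2$, we declare it sparse and stop. Otherwise, since $X$ is saturated, $X\cap F$ satisfies a nontrivial linear equation in the free coordinates of $F$. This equation involves at most $4\theta^{-2}$ coordinates. Split $F$ by fixing these coordinates in all possible ways, and activate only those subfaces on which the equation holds. They make up at most half of $F$ and they cover $X\cap F$.

After $R:=\lceil\log_2(2/\theta)\rceil$ rounds, the active faces contain at most $\theta2^{m-1}$ points. The sparse faces contain at most $\theta2^{m-1}$ points of $X$. Every other point of $X$ lies in a full face of codimension at most $K:=4R\theta^{-2}$, so it has at most $K$ neighbors outside $X$.
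\end{proof}

For $\epsilon\in\{0,1\}^m$ we write $b^\epsilon:=b_1^{\epsilon_1}\cdots b_m^{\epsilon_m}$.

\begin{lemma}\label{lm:blaschke}
Let $u$ be a transcendental number with $|u|=1$, and let $\zeta_1,\ldots,\zeta_m$ be distinct roots of unity. For every rational number $a<1$ sufficiently close to $1$, the numbers
\[ b_i:=\frac{u-a\zeta_i}{au-\zeta_i},\qquad 1\leq i\leq m, \]
have modulus $1$ and the following property. If $\epsilon^0,\ldots,\epsilon^d\in\{0,1\}^m$ are affinely independent, then $b^{\epsilon^0},\ldots,b^{\epsilon^d}$ are linearly independent over $\Qb$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:blaschke}]
Both $|u-a\zeta_i|^2$ and $|au-\zeta_i|^2$ equal $1+a^2-2a\operatorname{Re}(u\overline{\zeta_i})$, so $|b_i|=1$. Since $u$ is transcendental, it is sufficient to prove the independence with $u$ regarded as a complex variable. As $a\to1$ we have, uniformly on the disk $|u|\leq1/2$,
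\[ b^{\epsilon^0}\to1,\qquad\frac{b^{\epsilon^l}-b^{\epsilon^0}}{1-a}\to\sum_{i=1}^m(\epsilon^l_i-\epsilon^0_i)\frac{u+\zeta_i}{u-\zeta_i}\quad\text{for }1\leq l\leq d. \]
By looking at the residues we see that these $d+1$ limits are linearly independent over $\CC$. Linear independence is an open condition, and there are only finitely many families $\epsilon^0,\ldots,\epsilon^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Assume that $\|h\|=1$. By Bochner's theorem there exists a unique Radon probability measure $\nu$ on the dual of the discrete group $(\CC,+)$ such that
\[ \langle\tau_zh,h\rangle=\int\xi(z)\,\mathrm{d}\nu(\xi). \]
It is invariant under all rotations. We identify the closed span of the translates of $h$ with $\mathrm{L}^2(\nu)$, so that $h=1$ and $\tau_z$ is the multiplication by $\xi(z)$. For a character $\xi$ and a number $z\in\CC$ define
\[ \Lambda(\xi):=\{z\in\CC : s\mapsto\xi(sz)\text{ is continuous on }\Qb\},\qquad E_z:=\{\xi : z\in\Lambda(\xi)\}, \]
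where continuity refers to the Euclidean topology. Each $\Lambda(\xi)$ is a vector space over $\Qb$ and each $E_z$ is a Borel set. For $|w|=1$, the families of events $(E_z)_z$ and $(E_{wz})_z$ have the same finite-dimensional distributions.

The main step is to show that
\begin{equation}\label{eq:rotate}
\nu(E_z\setminus E_{uz})=0\qquad\text{whenever }z\neq0\text{ and }|u|=1.
\end{equation}
This is trivial for algebraic $u$, so let $u$ be transcendental. Fix a positive integer $k$ and a number $\theta\in(0,1)$. Take $K$ from Lemma \ref{lm:cube}, an integer $m\geq\max\{2k,2K/\theta\}$, and numbers $b_1,\ldots,b_m$ from Lemma \ref{lm:blaschke}.

For every $\xi$ the set
\[ X(\xi):=\{\epsilon\in\{0,1\}^m : zb^\epsilon\in\Lambda(\xi)\} \]
is saturated. Indeed, as $\epsilon$ ranges over a $d$-dimensional face, each $b^\epsilon$ is a fixed number times a polynomial in $u$ of degree at most $d$ with algebraic coefficients. These numbers therefore span a space of dimension at most $d+1$ over $\Qb$. By Lemma \ref{lm:blaschke}, any $d+1$ affinely independent points of the face give a basis of that space.

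Apply Lemma \ref{lm:cube} to $X(\xi)$ and integrate in $\xi$. By rotation invariance, each of the $2^{m-1}$ edges in the $i$-th direction contributes $\nu(E_z\triangle E_{zb_i})$, so
\[ \sum_{i=1}^m\nu(E_z\triangle E_{zb_i})\leq2\theta m+2K\leq3\theta m. \]
At least half of the terms are at most $6\theta$. After relabeling we can assume that this holds for $i=1,\ldots,k$. Denote $Q:=\prod_{i=1}^k(au-\zeta_i)$. The numbers $1,b_1,\ldots,b_k$ are linearly independent over $\Qb$, so their span is the whole span of the numbers $u^l/Q$, $0\leq l\leq k$. Hence, for every $p\in\Z$, the implication
\[ zu^p\in\Lambda(\xi)\quad\Longrightarrow\quad zu^{p+l}/Q\in\Lambda(\xi)\ \text{ for all }0\leq l\leq k \]
holds outside a set of measure at most $6k\theta$. Use it for both $p$ and $p+k$. Outside a set of measure at most $12k\theta$, if $\Lambda(\xi)$ contains $zu^p$ and $zu^{p+k}$, then it contains $zu^{p+l}/Q$ for all $0\leq l\leq2k$. Since $Q$ has degree $k$ in $u$, it then also contains $zu^{p+l}$ for all $0\leq l\leq k$.

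The last conclusion does not involve $\theta$, so we can let $\theta\to0$. As $p$ and $k$ were arbitrary, the set
\[ I(\xi):=\{p\in\Z : zu^p\in\Lambda(\xi)\} \]
is almost surely an interval in $\Z$, possibly empty or infinite. The events
\[ \{\xi : p\in I(\xi),\ p+1\notin I(\xi)\},\qquad p\in\Z, \]
are then pairwise disjoint up to null sets, and they all have the same measure. Thus they are null, and the case $p=0$ is \eqref{eq:rotate}.

For any nonzero $z$ and $z'$ we can write $z'=M(u+u')z$ with a positive integer $M$ and $|u|=|u'|=1$. Since $E_{uz}\cap E_{u'z}\subseteq E_{z'}$, equality \eqref{eq:rotate} gives $\nu(E_z\setminus E_{z'})=0$. Therefore all sets $E_z$, $z\neq0$, coincide with $E:=E_1$ up to null sets. In particular, the restrictions of $\nu$ to $E$ and to its complement are rotation-invariant. Put $h':=\one_E$ and $h'':=1-\one_E$.

Take $z\neq0$ and push the restriction of $\nu$ to the complement of $E$ forward under the map $\xi\mapsto\xi(z\,\cdot)|_{\Qb}$. The resulting measure is invariant under algebraic rotations and gives no mass to continuous characters. By the theorem quoted above it is a multiple of the Haar measure, so its Fourier coefficient at $1$ vanishes. This says that $\langle\tau_zh'',h''\rangle=0$.

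Finally, the function
\[ \psi(z):=\|\tau_zh'-h'\|=\Big(\int_E|\xi(z)-1|^2\,\mathrm{d}\nu(\xi)\Big)^{1/2} \]
is radial and subadditive, and $\psi(1/M)\to0$ as $M\to\infty$ through the integers, by dominated convergence. Every $z$ with $|z|\leq2/M$ is a sum of two numbers of modulus $1/M$, so $\psi(z)\leq2\psi(1/M)$. This proves the continuity of $z\mapsto\tau_zh'$.
\end{proof}

\section{Simplices: proof of Theorem \ref{thm:volume} in higher dimensions}
\label{sec:simplices}
Let $n\geq3$. We look for simplices with the vertices
\begin{equation}\label{eq:vertices}
(x,1),\quad(x,b),\quad(z_1,y),\ \ldots,\ (z_{n-1},y),
\end{equation}
where $b>1$ and $y$ is small. We also allow the limiting case $y=0$, in which the last $n-1$ vertices are ideal. Write $Z=(z_1,\ldots,z_{n-1})$ and let $W_b(x,Z,y)$ be the volume of the convex hull of the points \eqref{eq:vertices}.

\begin{lemma}\label{lm:formula}
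For each $b>1$, the function $W_b$ is continuous on the set where $y\geq0$ and $z_1,\ldots,z_{n-1}$ are distinct. For each such $Z$, the function $s\mapsto W_b(sz_1,Z,0)$ on $[0,1]$ extends analytically to a neighborhood of this interval, and it vanishes at $s=1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:formula}]
The map $(x,y)\mapsto(x,|x|^2+y^2)$ takes geodesic segments to straight segments, so it takes hyperbolic convex hulls to Euclidean ones. Put $z_0:=x$. For $t$ in the standard simplex $\Delta:=\{(t_0,\ldots,t_{n-1}) : t_i\geq0,\ \sum_it_i=1\}$ and for $c\geq1$ denote
\[ H_c(t):=\sum_{0\leq i<l\leq n-1}t_it_l|z_i-z_l|^2+t_0c^2+(1-t_0)y^2. \]
The first sum equals $\sum_it_i|z_i|^2-|\sum_it_iz_i|^2$. Hence, if $z_0,\ldots,z_{n-1}$ are affinely independent, the points of the simplex above $\sum_it_iz_i$ are precisely those with heights between $H_1(t)^{1/2}$ and $H_b(t)^{1/2}$. Integrating the volume element $y^{-n}\,\mathrm{d}x\,\mathrm{d}y$ we obtain
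\begin{equation}\label{eq:volume}
W_b(x,Z,y)=\frac{|\det(z_i-x)_{i=1}^{n-1}|}{n-1}\int_\Delta\Big(H_1(t)^{-\frac{n-1}{2}}-H_b(t)^{-\frac{n-1}{2}}\Big)\,\mathrm{d}t_1\cdots\mathrm{d}t_{n-1}.
\end{equation}
In the affinely dependent case both the volume and the determinant vanish.

If the mutual distances of $z_1,\ldots,z_{n-1}$ are at least $d\in(0,1]$, then
\begin{equation}\label{eq:domination}
H_c(t)\geq\frac{t_0}{2}+\sum_{1\leq i<l\leq n-1}t_it_l|z_i-z_l|^2\geq\frac{d^2}{2n}\Big(1-\max_{i\geq1}t_i\Big).
\end{equation}
The second inequality is clear when $t_0\geq1/2$. Otherwise the largest $t_i$ with $i\geq1$ is at least $1/(2n)$, and it suffices to keep $t_0/2$ and the terms that contain this $t_i$. The quantity $1-t_i$ is comparable to the distance from a vertex of the $(n-1)$-dimensional simplex $\Delta$, so $(1-\max_{i\geq1}t_i)^{-(n-1)/2}$ is integrable. Continuity now follows by dominated convergence.

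Next, take $x=sz_1$ and $y=0$. For $0\leq s\leq1$ the absolute value of the determinant in \eqref{eq:volume} is $(1-s)|\det Z|$. Each $|sz_1-z_i|^2$ is a polynomial in $s$, and its real part exceeds $-1/2$ on a complex neighborhood of $[0,1]$. On that neighborhood \eqref{eq:domination} remains true for the real part of $H_c(t)$, so the integral in \eqref{eq:volume} is holomorphic in $s$.
\end{proof}

\begin{lemma}\label{lm:crossing}
Let $0<V<v_n$ and let $\Pi:=\R^2\times\{0\}\subseteq\R^{n-1}$. There exist $b_0>1$ and linearly independent vectors $z_1,\ldots,z_{n-1}$ with the following property. For every $b\geq b_0$ there is a point $x_0\in\Pi$ such that $x\mapsto W_b(x,Z,0)-V$ takes both signs in every neighborhood of $x_0$ in $\Pi$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:crossing}]
Take a simplex of volume greater than $V$, and move it so that two of its vertices are $(0,1)$ and $(0,b_0)$ with $b_0>1$. The horizontal coordinates of the other vertices are then linearly independent. Replace each of these vertices with the endpoint $(z_i,0)$ of the geodesic ray from $(0,1)$ through it. This multiplies its horizontal coordinate by a positive number and enlarges the simplex. After an orthogonal transformation of $\R^{n-1}$ we can assume that $z_1\in\Pi$.

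For $b\geq b_0$ the function $s\mapsto W_b(sz_1,Z,0)-V$ is positive at $0$ and negative at $1$. By Lemma \ref{lm:formula} it has finitely many zeros in $[0,1]$, so it changes sign at one of them, say $s_0$. Take $x_0:=s_0z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume} for $n\geq3$]
We show that every color $j$ with $\delta_j>0$ has the required property. Write $A(x,y)$ for $A_j((x,y))$. Fix $V\in(0,v_n)$ and take $b_0$ and $Z$ from Lemma \ref{lm:crossing}.

We first choose the vertical edge. The events $A(0,b_0^l)$, $l=0,1,2,\ldots$, all have measure $\delta_j$, so two of them intersect in a set of positive measure. After a dilation we obtain $b\geq b_0$ such that
\[ B:=A(0,1)\cap A(0,b) \]
has positive measure. Let $x_0$ be the corresponding point from Lemma \ref{lm:crossing}. The function $h:=\one_B$ is fixed by the rotations of $\Pi$ about the origin. Apply Proposition \ref{prop:split} to the subgroup of $G$ generated by these rotations and the translations along $\Pi$, and write $h=h'+h''$. By Bessel's inequality, for all $f\in\mathrm{L}^2(\mu)$ and $\gamma>0$,
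\begin{equation}\label{eq:finite}
|\langle\tau_xh'',f\rangle|<\gamma\quad\text{for all but finitely many }x\in\Pi.
\end{equation}
In particular, $h''$ is orthogonal to every $T$-invariant function.

Next, we find good heights for the remaining vertices. Denote $f_y:=P_T\one_{A(0,y)}$, so that $0\leq f_y\leq1$. If $\sigma\in G$ is the dilation by $1/2$ about the origin, then $f_{2^{-l}}=\sigma^lf_1$. By von Neumann's ergodic theorem,
\[ \lim_{L\to\infty}\frac1L\sum_{l=1}^L\langle h,f_{2^{-l}}\rangle=\langle h,P_{\langle\sigma\rangle}f_1\rangle. \]
The right-hand side is positive, by two applications of \eqref{eq:positive} and the inclusion $B\subseteq A(0,1)$. Jensen's inequality gives $\langle h,f_y^{n-1}\rangle\geq\langle h,f_y\rangle^{n-1}$, and $f_y^{n-1}$ is $T$-invariant. Hence there exists $\gamma>0$ such that
\begin{equation}\label{eq:heights}
\langle\tau_{x_0}h',f_y^{n-1}\rangle=\langle h,f_y^{n-1}\rangle\geq3\gamma
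\end{equation}
for arbitrarily small numbers $y>0$.

The following choices are made before $y$ is fixed. By the continuity in Proposition \ref{prop:split} there is an open disk $O\subset\Pi$ centered at $x_0$ such that
\begin{equation}\label{eq:disk}
\|\tau_xh'-\tau_{x_0}h'\|\leq\gamma\quad\text{for all }x\in O.
\end{equation}
By Lemmas \ref{lm:formula} and \ref{lm:crossing} there exist $x^-,x^+\in O$ and $\eta>0$ such that, whenever $0\leq y<\eta$ and $|z_i'-z_i|<\eta$ for all $i$, the points $z_i'$ are distinct and
\begin{equation}\label{eq:sides}
W_b(x^-,Z',y)<V<W_b(x^+,Z',y).
\end{equation}
By \eqref{eq:mean} there exist finitely many vectors $w_l\in\R^{n-1}$ and weights $\alpha_l\geq0$ with sum $1$ such that
\begin{equation}\label{eq:approx}
\Big\|\sum_l\alpha_l\one_{A(w_l,1)}-f_1\Big\|\leq\frac{\gamma}{n}.
\end{equation}

Now fix $y\in(0,\eta)$ that satisfies \eqref{eq:heights} and $y|w_l|<\eta$ for all $l$. Apply to \eqref{eq:approx} the dilation by $y$, followed by the translation by $z_i$. This shows that
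\[ g_i:=\sum_l\alpha_l\one_{A(z_i+yw_l,\,y)} \]
satisfies $\|g_i-f_y\|\leq\gamma/n$. All of these functions take values in $[0,1]$, so
\[ \|g_1\cdots g_{n-1}-f_y^{n-1}\|\leq\gamma. \]
Together with \eqref{eq:heights} and $\|h'\|\leq1$, this gives $\operatorname{Re}\langle\tau_{x_0}h',g_1\cdots g_{n-1}\rangle\geq2\gamma$. The product $g_1\cdots g_{n-1}$ is a convex combination of indicators of events of the form
\[ B':=A(z_1',y)\cap\cdots\cap A(z_{n-1}',y),\qquad|z_i'-z_i|<\eta. \]
One of these events therefore satisfies $\operatorname{Re}\langle\tau_{x_0}h',\one_{B'}\rangle\geq2\gamma$. We fix it, together with the corresponding tuple $Z'$. By \eqref{eq:disk},
\begin{equation}\label{eq:structured}
\operatorname{Re}\langle\tau_xh',\one_{B'}\rangle\geq\gamma\quad\text{for all }x\in O.
\end{equation}

It remains to adjust the volume. A disk stays connected when finitely many points are removed from it. Hence \eqref{eq:sides} and the continuity of $W_b$ show that $W_b(x,Z',y)=V$ for infinitely many $x\in O$. By \eqref{eq:finite}, one of these points also satisfies $|\langle\tau_xh'',\one_{B'}\rangle|<\gamma$. For this $x$ we conclude from \eqref{eq:structured} that
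\[ \mu\big(A(x,1)\cap A(x,b)\cap B'\big)=\langle\tau_xh',\one_{B'}\rangle+\langle\tau_xh'',\one_{B'}\rangle>0. \]
The points $(x,1),(x,b),(z_1',y),\ldots,(z_{n-1}',y)$ span a simplex of volume $V$, and by \eqref{eq:correspondence} the color-class $C_j$ contains a congruent copy of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Alaoglu and G. Birkhoff, General ergodic theorems, \emph{Ann. of Math. (2)} 41 (1940), 293--309.

\bibitem{BDR} T. Banakh, A. Dudko, and D. Repov\v{s}, Symmetric monochromatic subsets in colorings of the Lobachevsky plane, \emph{Discrete Math. Theor. Comput. Sci.} 12 (2010); arXiv:0804.1335.

\bibitem{BP} T. Banakh and I. Protasov, Asymmetric partitions of abelian groups, \emph{Math. Notes} 66 (1999), 8--15.

\bibitem{BMK} M. Bardestani and K. Mallahi-Karai, On a generalization of the Hadwiger--Nelson problem, \emph{Israel J. Math.} 217 (2017), 313--335.

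\bibitem{BM} V. Bergelson and J. Moreira, Ergodic theorem involving additive and multiplicative groups of a field and $\{x+y,xy\}$ patterns, \emph{Ergodic Theory Dynam. Systems} 37 (2017), 673--692.

\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, A colour problem for infinite graphs and a problem in the theory of relations, \emph{Indag. Math.} 13 (1951), 369--373.

\bibitem{Cru} M. M. Crum, On positive-definite functions, \emph{Proc. London Math. Soc. (3)} 6 (1956), 548--560.

\bibitem{Dav} J. Davies, Chromatic number of spacetime, arXiv:2308.16885.

\bibitem{Erd} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{EGMRSS} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, and E. G. Straus, Euclidean Ramsey theorems. I, \emph{J. Combin. Theory Ser. A} 14 (1973), 341--363.

\bibitem{Fur} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \emph{J. Analyse Math.} 31 (1977), 204--256.

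\bibitem{Gra} R. L. Graham, On partitions of $\mathbb{E}^n$, \emph{J. Combin. Theory Ser. A} 28 (1980), 89--97.

\bibitem{GRS} R. L. Graham, B. L. Rothschild, and J. H. Spencer, \emph{Ramsey theory}, 2nd ed., Wiley, New York, 1990.

\bibitem{HM} U. Haagerup and H. J. Munkholm, Simplices of maximal volume in hyperbolic $n$-space, \emph{Acta Math.} 147 (1981), 1--11.

\bibitem{HHL} R. Hoff, G. Hu, and Y. Liu, Euclidean Ramsey theory for lines and finite configurations, arXiv:2611.14131.

\bibitem{Klo} B. Kloeckner, Coloring distance graphs: a few answers and many questions, arXiv:1305.2765.

\bibitem{KKV} M. Koshelev, A. Kupavskii, and V. Voronov, Ordinary and measurable colorings of Euclidean three-space, arXiv:2610.18907.

\bibitem{Hyp} \emph{On the chromatic number of the hyperbolic plane}, preprint, arXiv:2612.23347.

\bibitem{OAI} OpenAI, The Euclidean plane is not five-colorable, preprint, September 2026, \url{https://github.com/openai/math}.

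\bibitem{PS} A. Papadopoulos and W. Su, On hyperbolic analogues of some classical theorems in spherical geometry, in \emph{Hyperbolic geometry and geometric group theory}, Adv. Stud. Pure Math. 73, Math. Soc. Japan, 2017.

\bibitem{PP} H. Parlier and C. Petit, Chromatic numbers for the hyperbolic plane and discrete analogs, arXiv:1701.08648.

\end{thebibliography}

\end{document}
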